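\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Qu}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\hur}{\mathcal H}
\newcommand{\rat}{\mathcal Q}
\newcommand{\sH}{\mathscr H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\Bad}{\mathfrak B_{\mathbb H}}
\newcommand{\Dl}{\overline\Delta}
\newcommand{\hdim}{\dim_{\mathrm H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Khintchine--Jarn\'{\i}k theorem for quaternions]
{A short proof of the Khintchine--Jarn\'{\i}k theorem for quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quaternionic theorems of Khintchine, Jarn\'{\i}k and
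Jarn\'{\i}k--Besicovitch, due to Dodson and Everitt, are proved from first
principles. The Lebesgue case is obtained by adding the volumes of one family
of disjoint balls, and the Hausdorff case from a one-page proof of the Mass
Transference Principle.
\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's theorem gives a rate at which every real number can be approximated
by rationals. The metrical theory asks for the size of the set of $\xi$ for
which a more demanding inequality
\[
 |\xi-p/q|<\Psi(q)
\]
has infinitely many solutions. Khintchine~\cite{Kh} found its Lebesgue measure
and Jarn\'{\i}k~\cite{Ja31} its Hausdorff measure. Each answer depends on
whether a certain critical sum converges, and the difficulty lies in the case
of divergence.

Dodson and Everitt~\cite{DE} extended these two results, the
Jarn\'{\i}k--Besicovitch theorem and Jarn\'{\i}k's theorem on badly
approximable numbers to approximation of quaternions by ratios of Hurwitz
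integers. They call these results the Four Peaks. The first three are contained
in one Khintchine--Jarn\'{\i}k theorem (Theorem~\ref{thm:KJ} below). They prove
its divergent case by showing that the Hurwitz rationals form a ubiquitous
system and then quoting a general theorem of Beresnevich and
Velani~\cite{BV09}, which rests on the memoir~\cite{BDV}.

This paper gives a direct proof, under the same hypotheses, based on two
observations. First, the rationals which Dirichlet's theorem supplies for the
points of a compact set $K$ are the centres of \emph{disjoint} balls, with
radii proportional to their distances from $K$. If $K$ has positive measure and
its points are uniformly not $\Psi$-approximable, then the finiteness of the
total volume of these balls forces the critical sum to converge. No overlap
estimate, covering lemma, density theorem or zero--one law is involved.
Secondly, a cover of finite Hausdorff cost can be regarded as a finite atomic
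measure, and such a measure has density zero almost everywhere. This reduces
the passage from Lebesgue to Hausdorff measure to choosing one nested sequence
of balls.

The textbook measure theory needed is listed in \S\ref{sec:measure} and earlier
proofs are discussed in \S\ref{sec:earlier}. After the arithmetic
preliminaries of \S\ref{sec:arith}, the theorems are stated in
\S\ref{sec:peaks}. The disjoint balls appear in \S\ref{sec:packing}, and the
cases of convergence and divergence are treated in \S\ref{sec:conv} and
\S\ref{sec:div}. For completeness, the Fourth Peak is proved in
\S\ref{sec:bad}. No result in Diophantine approximation is assumed.

\section{Measure and dimension}\label{sec:measure}

We identify $\Qu$ with $\R^4$ and write $|\xi|$ for the Euclidean norm,
$B(\xi,t)$ for an open ball and $\lambda$ for Lebesgue measure. A set is
\emph{full} if its complement is null. `Increasing' and `decreasing' are meant
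in the weak sense.

A \emph{dimension function} is a continuous increasing function
$f\colon[0,\infty)\to[0,\infty)$ which vanishes at $0$ and nowhere else. The
Hausdorff $f$-measure of $E$ is
\[
 \sH^f(E)=\lim_{\delta\to0}\,\inf\Bigl\{\sum_i f(\diam C_i)\colon
 E\subseteq\bigcup_i C_i,\ \diam C_i\le\delta\Bigr\}.
\]
It is written $\sH^s$ when $f(t)=t^s$, and
$\hdim E=\inf\{s>0\colon\sH^s(E)=0\}$. The measure $\sH^4$ is a positive
multiple of $\lambda$. Note that $f(2t)\le16f(t)$ when $f(t)/t^4$ is
decreasing.

Besides the first Borel--Cantelli lemma, the proof of the main theorem uses
Lebesgue's differentiation theorem, once, in the following
form~\cite[Theorem~7.14]{Rudin}: if $\nu$ is a finite Borel measure on $\R^4$
carried by a null set, then for $\lambda$-almost every $x$,
\begin{equation}\label{eq:singular}
 \nu(B(x,T))=o(T^4)\qquad\text{as }T\to0.
\end{equation}
The mass distribution principle~\cite[\S4.1]{Falconer} is used only in
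\S\ref{sec:bad}. It says that $\hdim E\ge s$ if $E$ carries a probability
measure $\mu$ with $\mu(U)\ll(\diam U)^s$ for all sets $U$ of small diameter.

\section{Earlier approaches to the divergent case}\label{sec:earlier}

\subsection{Lebesgue measure}
The usual method bounds the overlaps between approximating balls of different
scales, deduces positive measure from the divergence Borel--Cantelli lemma, and
reaches full measure by a density argument or a zero--one law. See
Sullivan~\cite{Sullivan}, the theory of ubiquity in~\cite{BDV}, and the
streamlined treatment of $\R$ in~\cite[\S3.1]{BV23}. Gonz\'alez Robert,
Hussain, Shulga and Ward~\cite{GHSW} have since recovered the quaternionic
Khintchine theorem from a weighted generalisation, again by ubiquity.

The nearest argument to ours that I know is that of Boshernitzan and
Chaika~\cite{BC}, which builds on Kurzweil~\cite{Kurzweil}. They list the
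rationals by denominator, show block by block that separated points contribute
new measure while the union so far is small, and finish with the density
theorem. We list rationals in the same way. However, by fixing the exceptional
set first we obtain disjointness at all scales simultaneously, and full measure
directly.

Two other ingredients have a history. Taking radii proportional to the distance
from a closed set is Whitney's device~\cite{Whitney}. Using Dirichlet's theorem
to produce many rationals of bounded height is standard in work on regular and
ubiquitous systems (see \cite{BS} and \cite[Lemma~1]{BV09}).

\subsection{Hausdorff measure}
The Mass Transference Principle, and the deduction of Jarn\'{\i}k's theorem
from Khintchine's by means of it, are due to Beresnevich and
Velani~\cite{BV06}. Their proof constructs a Cantor set and estimates a measure
on it, as does the shorter proof of Hussain and Simmons~\cite{HS}.
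Eriksson-Bique~\cite{EB} and He~\cite{He} derive the principle from general
theorems which carry Hausdorff content bounds over to lim sup sets.

The proof in \S\ref{sec:mtp} returns to the older strategy of fixing a cover
and finding a point that it misses (compare \cite{Ja31,BS}). What makes it
short is the use of~\eqref{eq:singular}, which allows a single ball to be
chosen at each step. To my knowledge this proof and the use of disjoint balls
in Lemma~\ref{lem:packing} are new. The material of \S\S\ref{sec:arith},
\ref{sec:conv} and~\ref{sec:bad} is standard.

\section{Quaternionic Diophantine approximation}\label{sec:arith}

\subsection{Preliminaries on Hurwitz rationals}
The Hurwitz integers $\hur=\Z^4\cup(\Z+\frac12)^4$ form a subring of $\Qu$
which is closed under conjugation. For $q\in\hur$, both $|q|^2$ and $2\Re q$
are integers. A \emph{pair} will always mean $(p,q)\in\hur^2$ with $q\ne0$. The
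quotients $pq^{-1}$ form the set $\rat$ of Hurwitz rationals, and the
\emph{height} of $r\in\rat$ is
\[
 h(r)=\min\{|q|\colon r=pq^{-1}\text{ for a pair }(p,q)\}\ge1.
\]

Distinct Hurwitz integers are at least $1$ apart. By comparing volumes, there
are $O(m^3)$ of them with $m\le|q|<m+1$ and $O(X^4)$ with $|p|\le X$, where
$m,X\ge1$. Hence for each bounded set $D$,
\begin{equation}\label{eq:pairs}
 \#\{(p,q)\colon m\le|q|<m+1,\ pq^{-1}\in D\}\ll_D m^7\qquad(m\in\N),
\end{equation}
and, on summing over $m$,
\begin{equation}\label{eq:heights}
 \#\{r\in\rat\cap D\colon h(r)\le N\}\ll_D N^8\qquad(N\ge1).
\end{equation}
The following separation property is proved by the same computation as
in~\cite{DE}.

\begin{lemma}\label{lem:sep}
If $r,r'\in\rat$ are distinct, then $|r-r'|\ge 1/(h(r)h(r'))$.
\end{lemma}

\begin{proof}
Write $r=pq^{-1}$ and $r'=ab^{-1}$ with $|q|=h(r)$ and $|b|=h(r')$. Then
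\[
 |r-r'|^2|q|^2|b|^2=|p|^2|b|^2+|a|^2|q|^2-2\Re(p\,\bar q\,b\,\bar a)
\]
is a positive integer.
\end{proof}

\subsection{Dirichlet's theorem}
The constant is immaterial, so the box principle is enough.

\begin{lemma}\label{lem:dir}
For each $\xi\in\Qu$ and each real $N>2$, there is an $r\in\rat$ with
\[
 h(r)<N\qquad\text{and}\qquad|\xi-r|<\frac{8}{h(r)N}.
\]
\end{lemma}

\begin{proof}
Choose $n\in\N$ with $2n<N\le4n$ and divide $[0,1)^4$ into $n^4$ half-open
cubes of side $1/n$. Two of the $(n+1)^4$ products $\xi a$,
$a\in\{0,\dots,n\}^4$, lie in the same cube modulo $\Z^4$. Subtracting gives a
pair with $|q|\le2n<N$ and $|\xi q-p|<2/n\le8/N$. Take $r=pq^{-1}$, so that
$h(r)\le|q|$ and $|\xi-r|=|\xi q-p|/|q|$.
\end{proof}

\subsection{$\Psi$-approximable and badly approximable quaternions}
As in~\cite{DE}, a function $\Psi\colon\N\to(0,\infty)$ is extended to
$[1,\infty)$ by $\Psi(x)=\Psi([x])$, and
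\[
 \cW(\Psi)=\{\xi\in\Qu\colon|\xi-pq^{-1}|<\Psi(|q|)
 \text{ for infinitely many pairs }(p,q)\}.
\]
Each Hurwitz rational is represented by infinitely many pairs, so
$\rat\subseteq\cW(\Psi)$. We put $\cV(\Psi)=\cW(\Psi)\cap\Dl$, where
$\Dl=[0,1]^3\times[0,\frac12]$. When the error $\Psi(|q|)$ is replaced by
$|q|^{-v}$, the two sets are written $\cW_v$ and $\cV_v$.

The set $\Bad$ of \emph{badly approximable} quaternions consists of those $\xi$
for which there is a $c>0$ such that $|\xi-r|\ge c\,h(r)^{-2}$ for all
$r\in\rat$.

\section{The quaternionic Four Peaks}\label{sec:peaks}

The statements below are those of~\cite[\S6]{DE}.

\medskip\noindent\emph{The First Peak: Lebesgue measure.}

\begin{theorem}\label{thm:K}
The set $\cW(\Psi)$ is null if $\sum_m m^7\Psi(m)^4$ converges. It is full if
this sum diverges and $\Psi$ is decreasing.
\end{theorem}

\noindent\emph{The Second Peak: Hausdorff measure.} This is the main theorem,
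stated in the form which includes both Khintchine's case and Jarn\'{\i}k's.

\begin{theorem}\label{thm:KJ}
Let $f$ be a dimension function such that $f(t)/t^4$ is decreasing, and
consider the critical sum
\begin{equation}\label{eq:critical}
 \sum_{m=1}^\infty m^7f(\Psi(m)).
\end{equation}
If it converges, then $\sH^f(\cW(\Psi))=\sH^f(\cV(\Psi))=0$. If it diverges and
$\Psi$ is decreasing, then $\sH^f(\cV(\Psi))=\sH^f(\Dl)$, and this is infinite
when $f(t)/t^4\to\infty$ as $t\to0$.
\end{theorem}

\noindent\emph{The Third Peak: Hausdorff dimension.}

\begin{theorem}\label{thm:JB}
If $0\le v\le2$, then $\cW_v$ and $\cV_v$ have Hausdorff dimension $4$. If
$v>2$, they have dimension $8/v$ and infinite $\sH^{8/v}$-measure.
\end{theorem}

\noindent\emph{The Fourth Peak: badly approximable quaternions.}

\begin{theorem}\label{thm:bad}
The set $\Bad$ is null and $\hdim\Bad=4$.
\end{theorem}

\section{Hurwitz rationals near a compact set}\label{sec:packing}

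\begin{lemma}\label{lem:packing}
Let $K\subset\Qu$ be compact with $\lambda(K)>0$. Then there are a constant
$A\ge1$ and Hurwitz rationals $r_1,r_2,\dots$ such that
\[
 h(r_n)\le An^{1/8}\quad\text{for all }n
 \qquad\text{and}\qquad
 \sum_{n=1}^\infty\dist(r_n,K)^4<\infty.
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $K$. Write $d(r)=\dist(r,K)$ and consider the
bounded set
\[
 S=\{r\in\rat\colon d(r)<8h(r)^{-2}\}.
\]
Let $r,r'\in S$ be distinct, with $h(r)\le h(r')$. By Lemma~\ref{lem:sep},
\[
 d(r')<8h(r')^{-2}\le8|r-r'|,\qquad d(r)\le d(r')+|r-r'|<9|r-r'|.
\]
Thus $d(r)+d(r')<17|r-r'|$, and the balls $B(r,d(r)/17)$, $r\in S$, are
pairwise disjoint (a ball of radius $0$ being empty). Their union is bounded,
so
\[
 \sum_{r\in S}d(r)^4<\infty.
\]

It remains to bound the heights. When $\xi\in K$, the rational provided by
Lemma~\ref{lem:dir} belongs to $S$. Hence for $N>2$ the balls $B(r,8/(h(r)N))$
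with $r\in S$ and $h(r)<N$ cover $K$. Since $\lambda(K)>0$, this gives
\[
 N^4\ll\sum_{r\in S,\ h(r)<N}h(r)^{-4}.
\]
In particular $S$ is infinite. By~\eqref{eq:heights}, it can be listed as
$r_1,r_2,\dots$ with heights $h_1\le h_2\le\cdots$, and $j\ll h_j^8$ for all
$j$. Whenever $h_n>2$, the choice $N=h_n$ yields
\[
 h_n^4\ll\sum_{j<n}h_j^{-4}\ll\sum_{j<n}j^{-1/2}\ll n^{1/2}.\qedhere
\]
\end{proof}

\section{The proofs when the critical sum converges}\label{sec:conv}

Suppose that \eqref{eq:critical} converges, so that $\Psi(m)\to0$. Let $X$ be a
ball and let $D$ be its neighbourhood of radius $\max\Psi$. For each $N\in\N$,
only finitely many pairs have $pq^{-1}\in D$ and $|q|<N$. So $\cW(\Psi)\cap X$
is covered by the balls $B(pq^{-1},\Psi(|q|))$ with $pq^{-1}\in D$ and
$|q|\ge N$. By~\eqref{eq:pairs} and the inequality $f(2t)\le16f(t)$,
\[
 \sH^f(\cW(\Psi)\cap X)\ll\lim_{N\to\infty}\sum_{m\ge N}m^7f(\Psi(m))=0.
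\]
As $X$ is arbitrary, this proves the convergent case of Theorem~\ref{thm:KJ}.
Taking $f(t)=t^4$ gives that of Theorem~\ref{thm:K}.

\section{The proofs when the critical sum diverges}\label{sec:div}

\subsection{The proof of Theorem~\ref{thm:K} (Khintchine's theorem)}
\label{sec:K}
Let $\Psi$ be decreasing with $\sum_m m^7\Psi(m)^4=\infty$. A point
$\xi\notin\cW(\Psi)$ is not in $\rat$, and it satisfies $|\xi-r|<\Psi(h(r))$
for only finitely many $r\in\rat$. It therefore lies in one of the compact sets
\[
 K_\ell=\{\xi\colon|\xi|\le\ell,\ \ |\xi-r|\ge\Psi(h(r))/\ell
 \text{ for all }r\in\rat\},\qquad\ell\in\N.
\]
Suppose that $\lambda(K_\ell)>0$ and apply Lemma~\ref{lem:packing} to $K_\ell$.
Then
\[
 \Psi(An^{1/8})\le\Psi(h(r_n))\le\ell\dist(r_n,K_\ell),
\]
and so
\[
 \frac{8}{A^8}\int_A^\infty x^7\Psi(x)^4\,dx
 =\int_1^\infty\Psi(Au^{1/8})^4\,du
 \le\sum_{n=1}^\infty\Psi(An^{1/8})^4<\infty.
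\]
This contradicts the divergence of the sum. Hence every $K_\ell$ is null and
$\cW(\Psi)$ is full.\qed

\subsection{A short proof of the Mass Transference Principle}\label{sec:mtp}
The following is the substantial case of the principle of~\cite{BV06}. The
proof works in any Euclidean space, with $4$ replaced by the dimension.

\begin{theorem}\label{thm:mtp}
Let $f$ be a dimension function such that $f(t)/t^4$ is decreasing and tends to
infinity as $t\to0$. Let $B_j=B(c_j,t_j)$, where $0<t_j\to0$, and put
$T_j=f(t_j)^{1/4}$. Suppose that almost every point of a non-empty open set $G$
lies in $B(c_j,T_j)$ for infinitely many $j$. Then
\[
 \sH^f\Bigl(G\cap\limsup_{j\to\infty}B_j\Bigr)=\infty.
\]
\end{theorem}

\begin{proof}
Suppose that $L=G\cap\limsup B_j$ has finite $\sH^f$-measure. Since
$f(2t)\le16f(t)$, there is an $M$ such that, for every $\delta>0$, the set $L$
has a countable cover by balls $U_i=B(x_i,\rho_i)$ with $0<\rho_i\le\delta$ and
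$\sum_i f(\rho_i)\le M$. Then $\sum_i\rho_i^4\le M\delta^4/f(\delta)$, so by
taking $\delta$ small we can fix such a cover with
$\sum_i\lambda(U_i)<\lambda(G)$.

Let $Z$ be the closed set $\Qu\setminus\bigcup_iU_i$, and call an open set $O$
\emph{free} if $\lambda(O\cap Z)>0$. Thus $G$ is free. We shall obtain a
contradiction by finding a point of $L$ in $Z$. For a ball $B$, put
\[
 \sigma(B)=\sum_{i\colon U_i\cap B\ne\emptyset}f(\rho_i).
\]

\emph{Step 1: a ball $B$ of radius $t$ with $\sigma(B)<f(t)$ is free.}
Each $U_i$ meeting $B$ has $f(\rho_i)<f(t)$. Hence $\rho_i<t$, and so
$\rho_i^4\le t^4f(\rho_i)/f(t)$. On summing, the total volume of these $U_i$ is
less than that of $B$.

\smallskip
\emph{Step 2: for almost every $x\in Z$, $\sigma(B(x,T))=o(T^4)$ as $T\to0$.}
Let $\nu$ be the finite measure obtained by placing a mass $f(\rho_i)$ at each
centre $x_i$. Almost every $x\in Z$ satisfies~\eqref{eq:singular}, lies on the
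boundary of no $U_i$ and, by the Borel--Cantelli lemma, has $|x-x_i|<2\rho_i$
for only finitely many $i$. Fix such an $x$. When $T$ is small, $B(x,T)$ misses
these finitely many $U_i$. Any other $U_i$ meeting $B(x,T)$ has
\[
 |x-x_i|<T+\rho_i\le T+\tfrac12|x-x_i|,
\]
so that $x_i\in B(x,2T)$. Thus $\sigma(B(x,T))\le\nu(B(x,2T))=o(T^4)$.

\smallskip
\emph{Step 3: a free set $O\subseteq G$ contains the closure of a free ball
$B_j$ with $j$ arbitrarily large.}
Since $\lambda(O\cap Z)>0$, some $x\in O\cap Z$ satisfies the conclusion of
Step~2 and lies in $B(c_j,T_j)$ for infinitely many $j$. Now $T_j\to0$, and
eventually $t_j\le T_j$. So for all large such $j$,
\[
 \overline{B_j}\subseteq B(x,2T_j)\subseteq O
 \qquad\text{and}\qquad
 \sigma(B_j)\le\sigma(B(x,2T_j))<T_j^4=f(t_j).
\]
By Step~1, $B_j$ is free.

\smallskip
Starting from $G$ and repeating Step~3, we obtain $j_1<j_2<\cdots$ such that
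each $B_{j_k}$ is free, $\overline{B_{j_1}}\subseteq G$ and
$\overline{B_{j_{k+1}}}\subseteq B_{j_k}$. The non-empty compact sets
$\overline{B_{j_k}}\cap Z$ are nested and so have a common point. It lies in
$G$ and in every $B_{j_k}$, and hence in $L\cap Z$. This is impossible because
the $U_i$ cover $L$.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:KJ} and~\ref{thm:JB}}
Let $\Psi$ be decreasing and let \eqref{eq:critical} diverge. Suppose first
that $f(t)\ll t^4$. Then $\sum_m m^7\Psi(m)^4$ diverges, so the complement of
$\cW(\Psi)$ is null by Theorem~\ref{thm:K}. It is therefore $\sH^4$-null and
hence $\sH^f$-null, which gives $\sH^f(\cV(\Psi))=\sH^f(\Dl)$.

Otherwise $f(t)/t^4\to\infty$ as $t\to0$, and $\sH^f(\Dl)=\infty$ because
$\sH^4(\Dl)>0$. We may assume that $\Psi(m)\to0$, since if not, the density of
$\rat$ gives $\cW(\Psi)=\Qu$. The function $\Phi=(f\circ\Psi)^{1/4}$ is
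decreasing and $\sum_m m^7\Phi(m)^4=\infty$, so $\cW(\Phi)$ is full by
Theorem~\ref{thm:K}. Let $G$ be the interior of $\Dl$, and list as $(p_j,q_j)$
the pairs whose quotients lie within $\Phi(1)$ of $G$. By~\eqref{eq:pairs},
$|q_j|\to\infty$. Theorem~\ref{thm:mtp} now applies with
\[
 c_j=p_jq_j^{-1},\qquad t_j=\Psi(|q_j|),\qquad T_j=\Phi(|q_j|),
\]
and gives $\sH^f(\cV(\Psi))=\infty$. This completes the proof of
Theorem~\ref{thm:KJ}.\qed

\medskip
For Theorem~\ref{thm:JB}, take $\Psi(m)=m^{-v}$, so that
$\cW(2^{-v}\Psi)\subseteq\cW_v\subseteq\cW(\Psi)$. With $f(t)=t^s$, $0<s\le4$,
the critical sums for both $\Psi$ and $2^{-v}\Psi$ are multiples of
$\sum_m m^{7-vs}$, which diverges precisely when $vs\le8$. The result follows
from Theorem~\ref{thm:KJ}.\qed

\section{Jarn\'{\i}k's theorem on badly approximable quaternions}
\label{sec:bad}

Take $\Psi(m)=m^{-2}$ in \S\ref{sec:K}. Since $\Psi(x)\le4x^{-2}$, every point
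of $\Bad$ lies in one of the null sets $K_\ell$. Thus $\Bad$ is null.

The dimension is found by the familiar construction, of which \cite{KTV} gives
the general form used in~\cite{DE}. Fix an integer $R\ge3$ and put $M=R^4-16$
and $a_n=R^{-n-1}/4$. Begin at level $0$ with one closed cube of side $a_0$.
Given a cube $C$ of level $n$, with side $a_n$ and diameter $2a_n$, divide it
into $R^4$ closed cubes of side $a_{n+1}$. By Lemma~\ref{lem:sep}, the
rationals $r$ with
\begin{equation}\label{eq:class}
 R^n\le h(r)^2<R^{n+1}
\end{equation}
are more than $4a_n$ apart, so at most one of the corresponding balls
$B(r,a_{n+1}/2)$ meets $C$. That ball meets at most $2^4$ of the subcubes.
Retain $M$ of the others as cubes of level $n+1$.

Let $E$ be the set of points lying in a cube of every level. Each $r\in\rat$
satisfies~\eqref{eq:class} for some $n\ge0$, and then for $\xi\in E$,
\[
 |\xi-r|\ge\frac{a_{n+1}}2\ge\frac1{8R^2h(r)^2}.
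\]
Hence $E\subseteq\Bad$. Choose a nested sequence of cubes at random, the $M$
choices at each level being equally likely, and let $\mu$ be the distribution
of its limit point. A set $U$ with $a_{n+1}\le\diam U<a_n$ meets at most $16$
cubes of level $n$, so
\[
 \mu(U)\le16M^{-n}\ll_R(\diam U)^s,\qquad s=\frac{\log(R^4-16)}{\log R}.
\]
The mass distribution principle gives $\hdim\Bad\ge s$. Letting $R\to\infty$
proves Theorem~\ref{thm:bad}.\qed

\end{document}
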